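\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\la}{\leftarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\stay}{\circlearrowright}

\title{Expregular functions by a two-way search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Expregular functions are the string-to-string functions defined by MSO set interpretations. Colcombet, Lhote and Ohlmann (2026) compiled them into yield-Hennie machines. Using a theorem of Dartois, Nguy\~{\^e}n and Peyrat, they deduced that these functions reflect regularity.

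We give a short, self-contained proof of both results. The compilation rests on one search procedure, which locates an output position by rewriting a colouring of the input one letter at a time. A pigeonhole argument shows that the search visits each input position a bounded number of times. The machine lists all possible histories of the search in lexicographic order and keeps the correct ones. Regularity reflection then follows by an induction on the number of times the head crosses a cut.
\end{abstract}

\section{Introduction}

An MSO set interpretation, in the sense of Colcombet and L\"oding~\cite{CL07}, builds a structure whose elements are colourings of an input structure and whose relations are given by monadic second-order (MSO) formulas. When inputs and outputs are strings, the resulting functions are called \emph{expregular}. First-order properties of the output translate to MSO properties of the input by substitution. MSO properties of the output are harder, since they quantify over sets of colourings. Filiot, Lhote and Reynier~\cite[Conjecture~2]{FLR25} conjectured that they translate as well, and Colcombet, Lhote and Ohlmann~\cite{CLO26} proved it.

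\begin{theorem}[\cite{CLO26}]\label{thm:main}
Let $\Phi$ be a string-to-string MSO set interpretation and let $L$ be a regular language of output strings. Then $\Phi^{-1}(L)$ is regular, and an automaton for it can be computed from $\Phi$ and $L$.
\end{theorem}

By~\cite[Proposition~14]{FLR25}, this statement implies a conjecture of B\'ar\'any~\cite[Section~9]{Bar08}.

\begin{corollary}[\cite{CLO26}]
The MSO theory of any automatic $\omega$-word is decidable.
\end{corollary}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}, and of the main technical result of~\cite{CLO26}: the translation from set interpretations to yield-Hennie machines. Our proofs use only the effective equivalence of MSO, finite automata and finite monoids on strings, and the Myhill--Nerode theorem (see~\cite{Tho97} for MSO).

\paragraph{Context: from logic to machines.}
Engelfriet and Hoogeboom~\cite{EH01} showed that MSO transductions, which have linear growth, correspond to two-way transducers and to Hennie machines. Boja\'nczyk, Kiefer and Lhote~\cite{BKL19} showed that MSO interpretations, which have polynomial growth, define the polyregular functions. The core of their proof is a domination lemma describing definable orders on tuples of positions. For exponential growth, the case of nested lexicographic orders was treated in~\cite{FLR25}.

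\paragraph{The existing proof.}
To our knowledge, the only proof of the general case is the one in~\cite{CLO26}. It decomposes the output into nested intervals, and uses Ramsey's theorem to bound a rank of intervals called simplicity. The hardest task is to represent these intervals on a tape that can only be modified locally. This requires definable interval bases, funnels, and an encoding of funnels by tilings. The machine then maintains MSO types of its tape in order to choose its transitions. Finally, regularity reflection for the machine is imported from Dartois, Nguy\~{\^e}n and Peyrat~\cite{DNP26}, who derive it from a translation to higher-order transducers.

\paragraph{Contribution: from MSO set interpretations to yield-Hennie machines.}
We never represent intervals. We describe a search for a single output position, whose whole memory is one colouring and one head position. Its updates are local by construction, and a direct count bounds its visits (Lemma~\ref{lem:crossings}). The search and this count take the place of simplicity, bases and funnels, and they yield the translation (Theorem~\ref{thm:translation}).

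Two ingredients have close relatives in~\cite{CLO26}. One is the fact that the colourings with a given prefix and those with a given suffix interleave a bounded number of times. It is used there to define the children of a funnel and the direction of the head, and our Lemma~\ref{lem:few-landmarks} is a form of it. The other is storing a walk on the tape as one list per position. This goes back to crossing sequences~\cite{Hen65}, and it also underlies the tilings of~\cite{CLO26} and the translation from machines to logic in~\cite{DNP26}.

\paragraph{Contribution: a direct proof of regularity reflection.}
We also reprove the case of the theorem of~\cite{DNP26} that is needed here (Theorem~\ref{thm:reflection}). The argument iterates Shepherdson's tables for two-way automata~\cite{She59}. It can be seen as the finite semantics of higher-order types~\cite{HK96}, on which~\cite{DNP26} relies, applied directly to the machine. For the general view of regularity as bounded communication across a cut, see~\cite{YBLS26}.

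\section{Two formalisms for expregular functions}

We write $u[i]$ for the $i$-th letter of a string $u$, and $u[i..j]$ for the factor from position $i$ to position $j$. Both definitions below are those of~\cite{CLO26}.

\subsection{MSO set interpretations}

Let $F$ be a nonempty finite set. A \emph{colouring} of a string $w\in\Sigma^n$ is a string in $F^n$. Since a colouring is coded by a fixed number of sets of positions, MSO formulas may use variables for colourings.

An \emph{MSO set interpretation} $\Phi$ from $\Sigma^*$ to $\Gamma^*$ consists of such a set $F$ and of MSO formulas $\phi_\conf(X)$, $\phi_<(X,Y)$ and $\phi_\gamma(X)$ for $\gamma\in\Gamma$. The colourings of $w$ that satisfy $\phi_\conf$ are its \emph{configurations}. For every $w$, the formula $\phi_<$ must define a strict total order on the configurations, and each configuration must satisfy exactly one $\phi_\gamma$. That letter $\gamma$ is its \emph{label}. The string $\Phi(w)$ lists the labels of the configurations in increasing order.

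\subsection{Yield-Hennie machines}

A \emph{yield-Hennie machine} $\Hh$ has a finite set $Q$ of states, an initial state, a finite tape alphabet $\Theta\supseteq\Sigma\cup\{\triangleright,\triangleleft\}$, and a transition function
\[
  \delta\colon Q\times\Theta\to\bigl(\Gamma\cup(Q\times\Theta\times\{\la,\stay,\ra\})\bigr)^*.
\]
The end markers are never overwritten, and the head never moves left from $\triangleright$ or right from $\triangleleft$.

The \emph{run} on $w$ is an ordered tree. At the root, the machine is in its initial state, with tape $\triangleright w\triangleleft$ and head on $\triangleright$. A node with state $q$ and letter $\theta$ under the head has one child for each letter of $\delta(q,\theta)$, in order. A letter $\gamma\in\Gamma$ gives a leaf labelled $\gamma$. A triple $(q',\theta',\dir)$ gives the node obtained by entering $q'$, writing $\theta'$ and moving according to $\dir$.

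The machine must have a \emph{visit bound} $k$: on each branch of each run, the head is at any given position at most $k$ times. Runs are therefore finite. The output $\Hh(w)$ is the \emph{yield} of the run, that is, the sequence of its $\Gamma$-labelled leaves from left to right.

\section{Outline of the proof}

\paragraph{From MSO set interpretations to yield-Hennie machines.}
Suppose we are looking for a configuration $A$, with a colouring written on the tape. There is a prefix $x$ to the left of the head and a suffix $y$ to its right. Among the configurations with prefix $x$ and those with suffix $y$, we ask which family comes closer to $A$ from below. If it is the first, we extend $x$ by a letter and move right. If it is the second, we extend $y$ by a letter and move left.

Across a fixed cut, this produces prefixes and suffixes that take turns in improving the approximation of $A$. The key observation is that the best approximations with a prescribed prefix have only boundedly many different suffixes, and vice versa. Hence there are boundedly many turns.

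Each step of the search depends on $A$ only through a bounded integer, which is monotone in $A$. So the order on configurations is the lexicographic order on these sequences of integers, and a branching machine can enumerate them.

\paragraph{From yield-Hennie machines to finite automata.}
Cut the tape in two, and evaluate outputs in a finite monoid. If the head crosses the cut at most $d$ more times, each half can be summarised by a finite table. The table gives the value of the output as a function of the state and of a table of lower depth for the other half. So a language $\Hh^{-1}(L)$ has finitely many quotients.

\section{Discussion}

The proof gives a normal form. Every MSO-definable order on colourings is the lexicographic order on an MSO-definable set of labelled walks with bounded visits. The branching part of our machine enumerates all such walks, and the formulas of $\Phi$ are evaluated only in one last sweep of each branch.

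The visit bound is $2N^5+2$, where $N$ is the size of a monoid recognising the order and its converse. We make no comparable claim for the number of states of the machine, or for the automaton in Theorem~\ref{thm:main}.

A second contribution of~\cite{CLO26} is the equivalence with a third model, Ariadne transducers. The two translations involving that model play no role in Theorem~\ref{thm:main}, and we do not revisit them.

\section{From MSO set interpretations to yield-Hennie machines}

\begin{theorem}\label{thm:translation}
From an MSO set interpretation $\Phi$, one can compute a yield-Hennie machine $\Hh$, together with a visit bound, such that $\Hh(w)=\Phi(w)$ for all $w$.
\end{theorem}

\subsection{Preliminaries for the proof}

For colourings $A,B$ of $w$, write $A\le B$ if both are configurations and either $A=B$ or $w\models\phi_<(A,B)$. View the triple $(w,A,B)$ as a string over $\Sigma\times F\times F$. The triples with $A\le B$ form a regular language, and so do those with $A\ge B$. Compute a morphism to a finite monoid that recognises both languages, and let $N$ be the size of this monoid. We set
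\[
  \ell=2|F|N \qquad\text{and}\qquad K=2N^5+1.
\]

Fix an input $w$ of length $n$. Let $0\le c\le n$. For prefixes $x,x'\in F^c$, let $\alpha(x,x')$ be the image of $(w[1..c],x,x')$ in the monoid. For suffixes $y,y'\in F^{n-c}$, let $\beta(y,y')$ be the image of $(w[c+1..n],y,y')$. We will use the following property, called \emph{compositionality}:
\begin{quote}
whether $xy\le x'y'$, and whether $xy\ge x'y'$, depends only on $\alpha(x,x')$ and $\beta(y,y')$.
\end{quote}

\subsection{Landmarks and the search}

A \emph{stage} is a pair $(C,i)$, where the \emph{tape} $C\in F^n$ is any colouring and the \emph{head} $i$ lies in $\{1,\dots,n\}$. Given a stage, let $x=C[1..i-1]$ and $y=C[i+1..n]$. Its \emph{row} and \emph{column} are
\[
  \Row=\{\text{configurations with prefix }x\},\qquad
  \Col=\{\text{configurations with suffix }y\}.
\]
Two members of $\Row$ are \emph{equivalent} if they compare in the same way ($<$, $=$ or $>$) with every member of $\Col$. Equivalence in $\Col$ is defined symmetrically. A \emph{landmark} of the stage is the least member of a class of $\Row$ or of a class of $\Col$.

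\begin{lemma}\label{lem:few-landmarks}
Every stage has at most $\ell$ landmarks.
\end{lemma}

\begin{proof}
A member of $\Row$ has the form $xav$ with $a\in F$. Its comparison with a member $uy$ of $\Col$ is determined by $\alpha(xa,u)$ and $\beta(v,y)$. So members of $\Row$ that agree on $a$ and on $\beta(v,y)$ are equivalent, and $\Row$ has at most $|F|N$ classes. The same holds for $\Col$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $A$ be a configuration such that some member of $\Row\cup\Col$ is $\le A$. Then there is a greatest landmark $B\le A$. Moreover:
\begin{itemize}
\item if $B\in\Row$, then every member of $\Col$ that is $\le A$ is $\le B$;
\item if $B\notin\Row$, then every member of $\Row$ that is $\le A$ is $<B$.
\end{itemize}
\end{lemma}

\begin{proof}
Each member of $\Row\cup\Col$ has a landmark below or equal to it, so $B$ exists. Suppose that $B\in\Row$ and that $B<D\le A$ for some $D\in\Col$. The least member $D'$ of the class of $D$ in $\Col$ compares with $B$ as $D$ does. Hence $D'$ is a landmark with $B<D'\le A$, a contradiction. If $B\notin\Row$, then $B\in\Col$ and the symmetric argument applies. The inequality is then strict because $B\notin\Row$.
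\end{proof}

Fix a colour $f_0\in F$.

\begin{definition}
The \emph{search} for a configuration $A$ starts with $C=f_0^n$ and $i=1$. While $i\le n$, it performs the following \emph{step}.
\begin{enumerate}
\item Select the greatest landmark $B\le A$ of the stage $(C,i)$.
\item Overwrite $C[i]$ with $B[i]$.
\item Move the head right if $B\in\Row$, and left otherwise.
\end{enumerate}
The \emph{record} of the step is $(r,B[i],\dir)$, where $B$ is the $r$-th smallest landmark of the stage and $\dir\in\{\la,\ra\}$ is the move. The \emph{trace} of $A$ is the sequence of records of its search.
\end{definition}

The search is well defined. When $i=1$, the row contains all configurations, so Lemma~\ref{lem:gap} applies and the move is to the right. After a move to the right, $B$ lies in the new row. After a move to the left, $B$ lies in the new column. Since $B\le A$, Lemma~\ref{lem:gap} applies at the next stage too.

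\begin{example}
Let $F=\{0,1\}$, $f_0=0$ and $n=3$. Let all colourings be configurations, ordered with the last letter most significant:
\[
  000<100<010<110<001<101<011<111.
\]
Here is the search for $A=011$. The head is underlined and the selected landmark is in bold.
\[
\begin{array}{c|l|c}
\text{stage}&\text{landmarks}&\text{record}\\\hline
\underline000&000,\ 100,\ \mathbf{010}&(3,0,\ra)\\
0\underline00&000,\ 100,\ 010,\ 110,\ \mathbf{001}&(5,0,\ra)\\
00\underline0&000,\ 100,\ 001,\ \mathbf{101}&(4,1,\la)\\
0\underline01&000,\ 001,\ 101,\ \mathbf{011},\ 111&(4,1,\ra)\\
01\underline1&000,\ 010,\ 110,\ \mathbf{011},\ 111&(4,1,\ra)
\end{array}
\]
\end{example}

\subsection{Upper bound on the number of visits}

\begin{lemma}\label{lem:crossings}
For every configuration $A$, the search for $A$ performs at most $K$ steps at each position.
\end{lemma}

\begin{proof}
Let $p(x)$ be the greatest configuration $\le A$ with prefix $x$, and let $s(y)$ be the greatest configuration $\le A$ with suffix $y$. If there is none, the value is $-\infty$. Consider a step at which the prefix is $x$, the suffix is $y$, the selected landmark is $B$, and the letter written is $a=B[i]$. Lemma~\ref{lem:gap} gives
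\begin{equation}\label{eq:step}
\begin{aligned}
  s(y)&\le B\le p(xa)&&\text{if the move is to the right,}\\
  p(x)&< B\le s(ay)&&\text{if the move is to the left.}
\end{aligned}
\end{equation}

Fix $c$ with $1\le c<n$, and consider the cut between positions $c$ and $c+1$.

\begin{claim}\label{claim:few}
The configurations $p(x)$, for $x\in F^c$, have at most $N^2$ different suffixes of length $n-c$. The configurations $s(y)$, for $y\in F^{n-c}$, have at most $N^2$ different prefixes of length $c$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $p(x)=xv$ if and only if $xv\le A$ and every $v'$ with $xv'\le A$ satisfies $xv'\le xv$. By compositionality, this condition on $v$ depends on $x$ only through $\alpha(x,A[1..c])$ and $\alpha(x,x)$. So these two monoid elements determine $v$. The second statement is symmetric.
\end{proof}

Crossings of the cut alternate in direction, starting with one to the right. Suppose that the search makes $m$ crossings to the left; we show that $m\le N^5$. For $j\le m$, let $x_j$ be the value of $C[1..c]$ just after the $j$-th crossing to the right. Let $y_j$ be the value of $C[c+1..n]$ just after the $j$-th crossing to the left. Put $P_j=p(x_j)$ and $S_j=s(y_j)$. By~\eqref{eq:step}, none of these is $-\infty$.

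One side of the tape does not change while the head is on the other side. So the $j$-th crossing to the left is a step with prefix $x_j$, and the next crossing to the right is a step with suffix $y_j$. By~\eqref{eq:step} again,
\begin{equation}\label{eq:chain}
  P_1<S_1\le P_2<S_2\le\dots\le P_m<S_m.
\end{equation}

Write $P_j=x_jv_j$ and $S_j=u_jy_j$. By Claim~\ref{claim:few}, the triple
\[
  \bigl(u_j,\ v_j,\ \alpha(x_j,u_j)\bigr)
\]
takes at most $N^2\cdot N^2\cdot N$ values. If $m>N^5$, then two indices $j<j'$ have the same triple. This gives
\[
  \alpha(x_{j'},u_j)=\alpha(x_{j'},u_{j'})=\alpha(x_j,u_j)
  \qquad\text{and}\qquad
  \beta(v_{j'},y_j)=\beta(v_j,y_j).
\]
By compositionality, $P_{j'}$ compares with $S_j$ in the same way as $P_j$ does. Hence $P_{j'}<S_j$, which contradicts~\eqref{eq:chain}.

Thus each cut is crossed at most $N^5$ times to the left, and at most $N^5+1$ times to the right. The search never moves left from position $1$, and moves right from position $n$ at most once. Since every step moves the head, at most $2N^5+1$ steps take place at each position.
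\end{proof}

\begin{lemma}\label{lem:order}
The search for $A$ terminates with tape $A$. If $A<A'$, then at the first place where the traces of $A$ and $A'$ differ, they have records $(r,a,\dir)$ and $(r',a',\dir')$ with $r<r'$. In particular, neither trace is a prefix of the other.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. The search terminates by Lemma~\ref{lem:crossings}. Its last step is at position $n$ and selects a landmark $B\in\Row$, so the final tape is $B$. At position $n$ the column contains all configurations, including $A$. Lemma~\ref{lem:gap} then gives $A\le B$, and so $B=A$.

Now run the searches for $A$ and $A'$ side by side. As long as they select the same landmarks, they produce the same records and reach the same stages. Their final tapes differ, so at some common stage they select different landmarks $B$ and $B'$ for the first time. These are the greatest landmarks $\le A$ and $\le A'$ respectively. Hence $B<B'$, that is, $r<r'$.
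\end{proof}

\subsection{From traces to yield-Hennie machines}

Let $\Delta=\{1,\dots,\ell\}\times F\times\{\la,\ra\}$ be the set of all possible records. A sequence in $\Delta^*$ moves a head from position $1$ by following its directions. We call the sequence a \emph{walk} over $w$ if all its steps start in $\{1,\dots,n\}$, at most $K$ of them start at each position, and the head ends at $n+1$. By Lemmas~\ref{lem:few-landmarks} and~\ref{lem:crossings}, every trace is a walk.

The \emph{encoding} of a walk is a string of length $n$. Its $i$-th letter consists of $w[i]$ and the chronological list of the records of the steps at position $i$. Each record, except the first one of the walk, carries a \emph{pointer} to the preceding step. The pointer consists of the direction of that step and its index in its own list. Encodings are strings over a finite alphabet that does not depend on $w$.

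\begin{lemma}\label{lem:definable}
For each $\gamma\in\Gamma$, one can compute an MSO sentence $\psi_\gamma$ with the following property. For every $w$, the encoding of a walk over $w$ satisfies $\psi_\gamma$ if and only if the walk is the trace of a configuration with label $\gamma$.
\end{lemma}

\begin{proof}
A step is given by a position and an index at most $K$, so MSO can quantify over steps and over sets of steps. The pointers define the predecessor relation on steps. Its transitive closure, the chronological order, is therefore definable.

For a step $t$, let $C_t[j]$ be the colour in the record of the last step at position $j$ strictly before $t$, or $f_0$ if there is no such step. The colouring $C_t$ is definable from $t$.

The row, the column and the landmarks of a stage $(C,i)$ are defined from $C$, $i$ and $\le$ by quantifying over positions and colourings. For each $r\le\ell$, so is the $r$-th smallest landmark. Hence, for each record $e\in\Delta$, there is a formula $\chi_e(A,C,i)$ stating that the stage $(C,i)$ has a landmark $\le A$ and that a step of the search for $A$ from this stage has record $e$.

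Let $\psi_\gamma$ state that there is a configuration $A$ with label $\gamma$ such that $\chi_e(A,C_t,i)$ holds for every step $t$, where $i$ is the position of $t$ and $e$ is its record. By induction along the walk, this condition on $A$ holds exactly when the walk follows the search for $A$ step by step. Both stop on first reaching position $n+1$, so this means that the walk is the trace of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
The machine uses the alphabet of encodings, where an input letter stands for that letter with an empty list. It first moves from $\triangleright$ to position $1$, and then works in two phases.

\emph{Enumeration.} The state holds a pointer to the previous step, if there is one. At a position whose list has fewer than $K$ records, the machine creates one child for each $(r,a,\dir)\in\Delta$, in order of nondecreasing $r$. This child appends the record and the pointer to the list, updates the pointer in its state, and moves in direction $\dir$. If the head reaches $\triangleright$, or a list that already has $K$ records, the branch stops without output. If it reaches $\triangleleft$, the second phase begins.

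\emph{Verification.} The head sweeps back to $\triangleright$. On the way, it runs deterministic automata for the mirror images of the languages defined by the sentences $\psi_\gamma$. The machine outputs $\gamma$ if $\psi_\gamma$ holds, and outputs nothing if none of them holds. At most one holds, since a trace determines its configuration by Lemma~\ref{lem:order}.

On a branch, each position of $w$ receives at most $K$ visits that append a record. It receives at most one other visit, either when the branch stops or during the sweep. Each marker is visited at most twice. So $K+1$ is a visit bound.

The branches that reach the second phase are in bijection with the walks over $w$, and the tape then holds the encoding of the walk. By Lemma~\ref{lem:definable}, there is exactly one output leaf for each configuration, and it carries the label of that configuration. By Lemma~\ref{lem:order} and the order of the children, the leaf of $A$ is to the left of the leaf of $A'$ whenever $A<A'$. Therefore the yield is $\Phi(w)$.
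\end{proof}

\section{Regularity reflection for yield-Hennie machines}

The following result is a consequence of~\cite{DNP26}. We prove it directly.

\begin{theorem}\label{thm:reflection}
Given a yield-Hennie machine $\Hh$, a visit bound $k$ for it, and a regular language $L\subseteq\Gamma^*$, one can compute a finite automaton for $\Hh^{-1}(L)$.
\end{theorem}

Let $\eta\colon\Gamma^*\to M$ be a morphism to a finite monoid that recognises $L$. The \emph{value} of a finite computation tree is the image of its yield under $\eta$.

\paragraph{Local runs.}
Cut a tape between two adjacent cells. This gives a left \emph{half}, which starts with $\triangleright$, and a right \emph{half}, which ends with $\triangleleft$. The \emph{border cell} of a half is the one next to the cut.

For a state $q$ and a half $v$, the \emph{local run} from $(q,v)$ is the computation tree that starts in state $q$ on the border cell of $v$, with each branch stopped as soon as the head leaves $v$. A leaf created in this way is an \emph{exit}. It is labelled $(q',v')$, where $q'$ is the state and $v'$ is the content of the half just after the move. The local run does not depend on the other half.

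\paragraph{Tables.}
Define finite sets by
\[
  T_0=\{*\},\qquad T_{d+1}=\{\text{maps } Q\times T_d\to M\}.
\]
We assign to each half $v$ a \emph{table} $[v]_d\in T_d$, by induction on $d$. Put $[v]_0=*$. For $q\in Q$ and $t\in T_d$, let $[v]_{d+1}(q,t)$ be the product, from left to right, of the following contributions of the leaves of the local run from $(q,v)$:
\begin{itemize}
\item a leaf $\gamma\in\Gamma$ contributes $\eta(\gamma)$;
\item an exit $(q',v')$ contributes $t(q',[v']_{d-1})$;
\item any other leaf contributes $1$.
\end{itemize}
This makes no sense if the local run is infinite, or if $d=0$ and there is an exit. In those two cases we set $[v]_{d+1}(q,t)=1$; they will not arise below.

\begin{lemma}\label{lem:tables}
Let $u$ and $v$ be the two halves of a tape, in either order. Consider the computation tree that starts in state $q$ on the border cell of $v$. If it is finite and each of its branches crosses the cut at most $d$ times, then its value is $[v]_{d+1}(q,[u]_d)$.
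\end{lemma}

\begin{proof}
We use induction on $d$. The tree is obtained from the local run from $(q,v)$ by attaching a subtree at each exit $(q',v')$. That subtree starts in state $q'$ on the border cell of $u$, and its other half is $v'$.

If $d=0$, there are no exits and the statement is immediate. Otherwise, the branches of each attached subtree cross the cut at most $d-1$ times. By induction, with the roles of the halves exchanged, its value is $[u]_d(q',[v']_{d-1})$. This is the contribution of that exit to $[v]_{d+1}(q,[u]_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
Consider an input $w_1w_2$, and cut the tape into $\triangleright w_1$ and $w_2\triangleleft$. Every crossing brings the head to one of the two border cells, so each branch crosses the cut at most $d=2k$ times.

The part of the run up to the first crossing on each branch depends only on $w_1$. Suppose that a first crossing leads to state $q$, with left half $u$. By Lemma~\ref{lem:tables}, the subtree rooted there has value $[w_2\triangleleft]_d(q,[u]_{d-1})$. Hence $\eta(\Hh(w_1w_2))$ depends on $w_2$ only through the table $[w_2\triangleleft]_d\in T_d$. By the Myhill--Nerode theorem, the mirror image of $\Hh^{-1}(L)$ is recognised by a deterministic automaton with at most $m=|T_d|$ states.

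It remains to compute such an automaton. The number $m$ is computable, and membership in $\Hh^{-1}(L)$ is decidable by running $\Hh$. Two deterministic automata with at most $m$ states are equivalent as soon as they agree on all strings of length less than $m^2$. So we try all such automata until one agrees with the mirror image of $\Hh^{-1}(L)$ on these strings, and we reverse it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reflection} to the machine and the visit bound given by Theorem~\ref{thm:translation}.
\end{proof}

\end{document}
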